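# Small subspaces and subgroups without small hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Jabłońska constructed a Haar-null, Haar-meager Borel linear subspace of $\mathbb R^\omega$ that cannot be covered by countably many closed Haar-meager sets. They asked whether every infinite-dimensional Banach space has a meager Borel subspace that cannot be so covered. We answer this affirmatively. Such subspaces exist in all infinite-dimensional Fréchet spaces and Polish vector spaces, and such subgroups exist in all non-locally compact abelian Polish groups. Our examples are differences of two $F_\sigma$ sets, which is optimal in the Polish setting. For every $\xi<\omega_1$ we also construct Borel examples with no Haar-null or Haar-meager hull of class $\mathbf\Pi^0_\xi$. In the Polish setting we construct coanalytic examples with no such Borel hull at all.

## 1. Introduction

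Let $X$ be a completely metrizable abelian group. A Borel set $B\subseteq X$ is

- *Haar-null* [C] if some Radon probability measure $\mu$ satisfies $\mu(B+x)=0$ for all $x\in X$;
- *Haar-meager* [Da] if there is a continuous $\varphi:2^\omega\to X$ such that $\varphi^{-1}(B+x)$ is meager for all $x\in X$.

A subgroup $H$ is *Haar-1* if some Cantor set in $X$ meets each coset of $H$ in at most one point. A Borel Haar-1 subgroup is Haar-null and Haar-meager. It is not open, so it is also meager, by Pettis' theorem.

### Previous results

Laczkovich [L] proved that every proper analytic subgroup of $\mathbb R$ is covered by countably many closed null sets. I. Banakh, T. Banakh and Jabłońska [BBJ] extended this to non-open analytic subgroups of locally compact groups.

In contrast, Banakh, Głąb, Jabłońska and Swaczyna [BGJS, Example 8.1] found a Haar-null, Haar-meager Borel subgroup of $\mathbb Z^\omega$ that cannot be covered by countably many closed Haar-meager sets. The main theorem of Banakh and Jabłońska [BJ] gives a Borel linear subspace of $\mathbb R^\omega$ with these properties. Both constructions use the product structure. Problem 2 of [BJ] (arXiv numbering) asks for such a meager Borel subspace in every infinite-dimensional Banach space. I know of no earlier solution.

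More is known for sets with no algebraic structure. In each non-locally compact abelian Polish group, Elekes and Vidnyánszky [EV] constructed Borel Haar-null sets with no Haar-null hull of a prescribed Borel class. They also gave a coanalytic analogue with no Borel Haar-null hull. Doležal and Vlasák [DV] proved the Haar-meager counterparts; see also [BGJS]. Nagy [N] obtained Haar-null examples of low complexity in $\mathbb Z^\omega$. For subgroups, Banakh [B] constructed a particular metabelian Polish group containing a Haar-null $F_\sigma$ subgroup with no Haar-null $G_\delta$ hull.

### New results

Call $X$ *admissible* in either of the following cases.

- **(G)** $X$ is a non-locally compact abelian Polish group. Put $R=\mathbb Z$.
- **(V)** $X$ is an infinite-dimensional, completely metrizable real topological vector space that is separable or locally convex. Put $R=\mathbb R$.

A *submodule* means an $R$-submodule, that is, a subgroup in case (G) and a linear subspace in case (V). Every infinite-dimensional Banach space, separable or not, is admissible.

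**Theorem A.** *Every admissible $X$ contains a dense Haar-1 submodule that is a difference of two $F_\sigma$ sets and cannot be covered by countably many closed Haar-meager sets.*

This solves Problem 2 of [BJ].

Let $\nu$ be the coin-tossing measure on $2^\omega$. Call a Borel set $B\subseteq X$ (or an analytic set, if $X$ is Polish) *almost thick* if both of the following hold.

- **(T1)** For every continuous $\varphi:2^\omega\to X$ there is $x\in X$ such that $\varphi^{-1}(B+x)$ is comeager and $\nu$-conull.
- **(T2)** For every Radon probability measure $\mu$ on $X$ there is $x\in X$ with $\mu(B+x)=1$.

An almost thick Borel set is neither Haar-null nor Haar-meager.

**Theorem B.** *Let $X$ be admissible and $1\le\xi<\omega_1$. There is a dense Borel Haar-1 submodule $H\subseteq X$ such that every $\mathbf\Pi^0_\xi$ set containing $H$ is almost thick.*

**Theorem C.** *Let $X$ be admissible and separable. There is a dense coanalytic Haar-1 submodule $H\subseteq X$ such that every analytic set containing $H$ is almost thick.*

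Theorems A and B strengthen the theorem of [BJ] even for $X=\mathbb R^\omega$. Section 8 shows that the descriptive complexities in Theorems A and C are optimal for Polish $X$. We also obtain a converse to the theorem of [BBJ].

**Corollary D.** *For an abelian Polish group $X$ the following are equivalent.*

1. *$X$ is locally compact.*
2. *Every non-open analytic subgroup is covered by countably many closed Haar-null sets.*
3. *Every non-open subgroup that is a difference of two $F_\sigma$ sets is covered by countably many closed Haar-meager sets.*
4. *There is $\xi<\omega_1$ such that every non-open Borel subgroup lies in a $\mathbf\Pi^0_\xi$ set that is Haar-null or Haar-meager.*

### Method

Two ideas are borrowed. Translating compact sets apart by successively smaller perturbations goes back to Solecki [So]. Combining this with diagonalization against a universal set and uniformization is due to Elekes and Vidnyánszky [EV].

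The new ingredient, in Section 3, makes the translates linearly independent with a quantitative estimate. This estimate keeps the generated submodule small and controls its descriptive complexity. Standard descriptive set theory is quoted from [K].

## 2. Preliminaries

Fix an admissible $X$.

**Lemma 1.** *There are a Polish topological $R$-module $E$ and a continuous $R$-linear map $T:X\to E$ such that no neighborhood of $0$ has relatively compact image. If $X$ is separable, one can take $E=X$ and $T=\mathrm{id}$.*

*Proof.* The separable case holds because $X$ is not locally compact.

Suppose $X$ is a Banach space. The Josefson–Nissenzweig theorem [Di, Chapter XII] gives a weak\*-null sequence of norm-one functionals $x_n^*$. Define $T:X\to c_0$ by $Tx=(x_n^*(x))_n$. The coordinates do not tend to zero uniformly on the image of the unit ball, so that image is not relatively compact.

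In the remaining case $X$ is a non-normable Fréchet space. By Eidelheit's theorem [MV, §26] there is a continuous linear surjection $T:X\to\mathbb R^\omega$. It is open by the open mapping theorem, and $\mathbb R^\omega$ is not locally compact. ∎

Fix such $E$ and $T$, with $T=\mathrm{id}$ whenever $X$ is separable. Choose complete invariant metrics $d$ on $X$ and $E$, and write $\|x\|=d(x,0)$. No homogeneity of $\|\cdot\|$ is assumed. We may assume $\|Tx\|\le\|x\|$: in the nonseparable case, replace $\|x\|$ by $\|x\|+\|Tx\|$.

In a group, multiplication by a nonzero integer may send a neighborhood to a relatively compact set. To handle this, put
$$I=\{\lambda\in R:\ \lambda T(U)\text{ is relatively compact for some neighborhood }U\text{ of }0\}.$$
This is an ideal of $R$, and $1\notin I$.

In case (V), $I=\{0\}$. In case (G), $I=q\mathbb Z$ for some $q$. Then $qE$ lies in a $\sigma$-compact set, since countably many translates of any neighborhood cover $E=X$. In both cases $I$ is countable.

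A $\sigma$-compact set generates a $\sigma$-compact submodule. We can therefore fix a **dense $\sigma$-compact submodule $S\subseteq E$ with $IE\subseteq S$**. Write $S=\bigcup_{n\ge1}S_n$, where the $S_n$ are nonempty, compact and increasing. For $k\ge1$ put
$$R_k=\{\lambda\in R:|\lambda|\le k\},\qquad \Lambda_k=\{\lambda\in R_k\setminus I:|\lambda|\ge 1/k\}.$$
These are increasing sequences of compact sets, with unions $R$ and $R\setminus I$.

The next lemma plays the role of Riesz's lemma.

**Lemma 2.** *For every compact $\Lambda\subseteq R\setminus I$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. For every nonempty compact $C\subseteq E$ there is $u\in X$ such that $\|u\|<\varepsilon$ and $d(\lambda Tu,C)\ge\delta$ for all $\lambda\in\Lambda$.*

*Proof.* If $A\subseteq E$ is not relatively compact, there is $\gamma(A)>0$ such that, for every nonempty compact $C$, some $a\in A$ has $d(a,C)\ge\gamma(A)$. Otherwise $A$ would be totally bounded. Write $U_\varepsilon=\{u\in X:\|u\|<\varepsilon\}$.

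*Case (V).* Let $\gamma=\gamma(TU_\varepsilon)$. By compactness of $\Lambda^{-1}$, choose $\delta>0$ such that $\|v\|<\delta$ implies $\|\lambda^{-1}v\|<\gamma$ for all $v\in E$ and $\lambda\in\Lambda$. Given $C$, choose $u\in U_\varepsilon$ with $d(Tu,\Lambda^{-1}C)\ge\gamma$. This $u$ works.

*Case (G).* Here $T=\mathrm{id}$ and $\Lambda$ is finite. We use induction on $|\Lambda|$, the empty case being trivial. Write $\Lambda=\Lambda'\cup\{r\}$ with $r\notin\Lambda'$, and let $\delta'$ work for $\Lambda'$ and $\varepsilon/2$. Choose $0<\varepsilon'\le\varepsilon/2$ such that $\|\lambda v\|\le\delta'/2$ for all $\lambda\in\Lambda'$ and $v\in U_{\varepsilon'}$. Since $r\notin I$, the number $\gamma=\gamma(rU_{\varepsilon'})$ is defined.

Given $C$, first choose $u'\in U_{\varepsilon/2}$ with $d(\lambda u',C)\ge\delta'$ for all $\lambda\in\Lambda'$. Then choose $v\in U_{\varepsilon'}$ with $d(rv,C-ru')\ge\gamma$. The element $u=u'+v$ works with $\delta=\min\{\gamma,\delta'/2\}$. ∎

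## 3. Independent translations of compact sets

Let $Z$ be a nonempty zero-dimensional Polish space with a complete metric. Let $b\mapsto\Phi_b$ be a continuous map from $Z$ to the Polish space $C(2^\omega,E)$, which carries the uniform metric. We construct a continuous map $g:Z\to X$ and study
$$\Psi(b,z)=Tg(b)+\Phi_b(z),\qquad b\in Z,\ z\in2^\omega .$$

**Scales.** Put $\varepsilon_1=1$. Given $\varepsilon_k$, let $\delta_k$ be supplied by Lemma 2 for $\Lambda_k$ and $\varepsilon_k$. By compactness of $R_k$, choose $0<\varepsilon_{k+1}\le\varepsilon_k/2$ such that
$$\|\lambda e\|\le\frac{\delta_k}{2k}\quad\text{whenever }\lambda\in R_k,\ e\in E,\ \|e\|\le3\varepsilon_{k+1}.\tag{1}$$

**Partitions.** For $k\ge1$ choose a countable partition $\mathcal P_k$ of $Z$ into nonempty clopen *cells* of diameter at most $1/k$. We require that $\mathcal P_{k+1}$ refines $\mathcal P_k$, and that
$$\sup_z\|\Phi_b(z)-\Phi_{b'}(z)\|\le\varepsilon_{k+1}$$
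whenever $b,b'$ lie in the same cell of $\mathcal P_k$.

List the cells of $\mathcal P_k$ without repetition as $V_{k,0},V_{k,1},\dots$, and pick $b_{k,n}\in V_{k,n}$. For $b\in Z$, let $n_k(b)$ be the index $n$ with $b\in V_{k,n}$.

**Translations.** Put $g_0=0$. We define maps $g_k:Z\to X$ that are constant on the cells of $\mathcal P_k$. Given $g_{k-1}$, put
$$Q_{k,n}=Tg_{k-1}(b_{k,n})+\Phi_{b_{k,n}}(2^\omega).$$
We choose elements $u_{k,n}\in X$ by recursion on $n$. Once $u_{k,j}$ is known for all $j<n$, form the compact set
$$C_{k,n}=\Big\{s-\sum_{i=1}^k\lambda_iy_i:\ s\in S_{k+n},\ \lambda_i\in R_k,\ y_i\in Q_{k,n}\cup\bigcup_{j<n}(Q_{k,j}+Tu_{k,j})\Big\}.$$
By Lemma 2, choose $u_{k,n}$ with
$$\|u_{k,n}\|<\varepsilon_k,\qquad d(\lambda Tu_{k,n},C_{k,n})\ge\delta_k\quad\text{for all }\lambda\in\Lambda_k.\tag{2}$$
Set $g_k=g_{k-1}+u_{k,n}$ on $V_{k,n}$.

The maps $g_k$ converge uniformly to a continuous map $g$, and $\|g(b)-g_k(b)\|\le2\varepsilon_{k+1}$ for all $b$. In particular $\Psi$ is continuous.

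**Proposition 3.** *Let $1\le m\le k$. For $1\le i\le m$ let $\lambda_i\in R_k$ and $(b_i,z_i)\in Z\times2^\omega$. Put*
$$n=\max_i n_k(b_i),\qquad\lambda=\sum_{i:\,n_k(b_i)=n}\lambda_i .$$
*If $\lambda\in\Lambda_k$, then*
$$d\Big(\sum_{i=1}^m\lambda_i\Psi(b_i,z_i),\ S_{k+n}\Big)\ge\delta_k/2.$$

*Proof.* For $b\in V_{k,j}$, the point $\Psi(b,z)$ differs from a point of $Q_{k,j}+Tu_{k,j}$ by
$$T\big(g(b)-g_k(b)\big)+\Phi_b(z)-\Phi_{b_{k,j}}(z).$$
This difference has size at most $3\varepsilon_{k+1}$. Hence there are $e_i\in E$ with $\|e_i\|\le3\varepsilon_{k+1}$ such that

- $\Psi(b_i,z_i)=Tu_{k,n}+y_i+e_i$ with $y_i\in Q_{k,n}$, if $n_k(b_i)=n$;
- $\Psi(b_i,z_i)=y_i+e_i$ with $y_i\in Q_{k,j}+Tu_{k,j}$, if $n_k(b_i)=j<n$.

For $s\in S_{k+n}$ we obtain
$$\sum_i\lambda_i\Psi(b_i,z_i)-s=\lambda Tu_{k,n}-\Big(s-\sum_i\lambda_iy_i\Big)+\sum_i\lambda_ie_i .$$
The expression in parentheses lies in $C_{k,n}$ (pad the sum with zero coefficients). By (1), the last sum has size at most $\delta_k/2$. Now apply (2). ∎

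**Lemma 4 (independence).** *Suppose $m\ge1$ and $\sum_{i=1}^m\lambda_i\Psi(b_i,z_i)\in S$, where $\lambda_i\in R$.*

(a) *For all sufficiently large $k$, a unique point $c$ maximizes $n_k$ on $\{b_1,\dots,b_m\}$, and it satisfies $\sum_{i:\,b_i=c}\lambda_i\in I$.*

(b) *If the $b_i$ are distinct, then every $\lambda_i$ belongs to $I$.*

*Proof.* (a) For all large $k\ge m$ the following hold:

- $\mathcal P_k$ separates the distinct points among the $b_i$;
- the given sum lies in $S_k$, and every $\lambda_i$ lies in $R_k$;
- each total coefficient $\sum_{i:\,b_i=c}\lambda_i$ lies in $I\cup\Lambda_k$.

For the maximizing point $c$, Proposition 3 excludes membership in $\Lambda_k$.

(b) Delete the terms with $\lambda_i\in I$. The remaining sum is still in $S$, because $IE\subseteq S$. By (a), no term can remain. ∎

A *representation* of $y\in E$ is an expression
$$y=s+\sum_{i=1}^m\lambda_i\Psi(b_i,z_i)\tag{3}$$
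in which $m\ge0$, $s\in S$, all $\lambda_i\in R\setminus I$, and the *parameters* $b_i$ are distinct. It is a representation *over* a set $J\subseteq Z\times2^\omega$ if all the pairs $(b_i,z_i)$ belong to $J$.

A *type* is a tuple $\tau=(k;V_1,\dots,V_m)$, where $1\le m\le k$ and the $V_i$ are distinct cells of $\mathcal P_k$. There are countably many types. Put
$$D_\tau=S_k\times\prod_{i=1}^m(\Lambda_k\times V_i\times2^\omega),$$
and let $\sigma_\tau:D_\tau\to E$ be the continuous map given by the right side of (3). Every point of $D_\tau$ gives a representation. Conversely, every representation with $m\ge1$ comes from some $D_\tau$.

**Lemma 5 (closedness).** *Each $\sigma_\tau$ is a closed map. Hence it maps $F_\sigma$ sets to $F_\sigma$ sets.*

*Proof.* Let $p_j=(s^j,(\lambda_i^j,b_i^j,z_i^j)_{i\le m})\in D_\tau$, and suppose $\sigma_\tau(p_j)$ converges. It suffices to find a convergent subsequence of $(p_j)$. The points $y_j=\sigma_\tau(p_j)-s^j$ all lie in one compact set $C$.

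Fix $l\ge k$. Since $S$ is dense and $C$ is compact, there is $N$ such that $d(y,S_N)<\delta_l/2$ for all $y\in C$. For each $j$, the points $b^j_1,\dots,b^j_m$ lie in distinct cells of $\mathcal P_l$. Proposition 3 therefore gives
$$d(y_j,S_{l+n})\ge\delta_l/2,\qquad\text{where } n=\max_i n_l(b_i^j).$$
Thus $l+n<N$. So finitely many cells of $\mathcal P_l$ contain all the points $b_i^j$.

As $l$ was arbitrary, these points form a totally bounded subset of the complete space $Z$. The sets $V_i$ are closed, and all other coordinates range over compact sets. Hence $(p_j)$ has a subsequence converging in $D_\tau$. ∎

## 4. The diagonal construction

From now on, $Z$ is the topological sum of $Z_0=\omega^\omega$ and a copy $Z_1$ of $2^\omega$. Fix a continuous surjection
$$Z_0\to C(2^\omega,E)\times2^\omega,\qquad b\mapsto(\Phi_b,t_b),$$
and put $\Phi_b=0$ for $b\in Z_1$. Apply Section 3 to these data.

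For a function $f:Y\to2^\omega$ with $Y\subseteq Z_0$, define the submodules
$$L_f=S+\operatorname{span}_R\{\Psi(b,f(b)):b\in Y\}\subseteq E,\qquad H_f=T^{-1}(L_f)\subseteq X.$$
Since $IE\subseteq S$, the elements of $L_f$ are exactly the points having a representation over the graph of $f$.

**Lemma 6.** *Every $H_f$ is Haar-1. If $H_f$ is not contained in a closed Haar-meager set, then it is dense.*

*Proof.* Let $c,c'\in Z_1$ be distinct, and suppose $g(c)-g(c')\in H_f$. Then, for any $z\in2^\omega$, there is a relation
$$\Psi(c,z)-\Psi(c',z)-\sum_i\lambda_i\Psi(b_i,f(b_i))\in S$$
with distinct $b_i\in Z_0$. This contradicts Lemma 4(b), because $1\notin I$. Thus $g$ is injective on $Z_1$, and the Cantor set $g(Z_1)$ meets each coset of $H_f$ at most once.

In case (G), $H_f$ contains the dense set $S$. In case (V), suppose there is $v\notin\overline{H_f}$. Any Cantor set in the line $\mathbb Rv$ meets each coset of $\overline{H_f}$ at most once, so $\overline{H_f}$ is Haar-meager. ∎

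Let $\Gamma$ be one of the classes $\mathbf\Sigma^0_\xi$ or $\mathbf\Pi^0_\xi$. If $X$ is separable, we also allow $\Gamma=\mathbf\Pi^1_1$. Choose a $\Gamma$ set $\mathcal U\subseteq2^\omega\times(Z_0\times2^\omega)$ whose sections $\mathcal U_t$ exhaust the $\Gamma$ subsets of $Z_0\times2^\omega$ [K, 22.3, 26.1]. Define
$$W=\{(b,z)\in Z_0\times2^\omega:(t_b,b,z)\in\mathcal U\}.$$
Then $W\in\Gamma$. Write $W_b=\{z:(b,z)\in W\}$.

**Lemma 7.** *Suppose $f:Y\to2^\omega$ satisfies $f(b)\in W_b$ for all $b\in Y$. Let $B\supseteq H_f$ have complement in $\Gamma$, and let $\varphi:2^\omega\to X$ be continuous. Then there is $b\in Z_0\setminus Y$ such that*
$$W_b=2^\omega\setminus\varphi^{-1}\big(B-g(b)\big).$$

*Proof.* The set $\{(b,z)\in Z_0\times2^\omega:g(b)+\varphi(z)\notin B\}$ belongs to $\Gamma$, so it equals $\mathcal U_t$ for some $t$. Choose $b\in Z_0$ with $\Phi_b=T\circ\varphi$ and $t_b=t$. The displayed equality then holds.

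Suppose $b\in Y$. The point $x=g(b)+\varphi(f(b))$ lies outside $B$, because $f(b)\in W_b$. But $Tx=\Psi(b,f(b))\in L_f$, so $x\in H_f\subseteq B$. This is a contradiction. ∎

The three theorems follow from three choices of $\Gamma$ and $f$.

## 5. Proof of Theorem A

Take $\Gamma=\mathbf\Pi^0_2$, and write $W=\bigcap_{n\in\omega}O_n$ with $O_n$ open. Put
$$Y=\{b\in Z_0:W_b\text{ is comeager}\}.$$
For $w\in2^{<\omega}$ let $[w]$ be the corresponding cylinder. A point $b$ belongs to $Y$ exactly when $(O_n)_b\cap[w]\neq\emptyset$ for all $n$ and $w$. Hence $Y$ is $G_\delta$.

**Step 1: a continuous selector.** We construct locally constant maps $w_n:Y\to2^{<\omega}$, starting with $w_0(b)=\emptyset$. Given $w_n$, consider the sets
$$\{b\in Y:\ w\supsetneq w_n(b),\ \{b\}\times[w]\subseteq O_n\},\qquad w\in2^{<\omega}.$$
They are open in $Y$, by compactness of $[w]$. They cover $Y$, because $(O_n)_b$ is dense and open for $b\in Y$.

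Since $Y$ is zero-dimensional and second countable, this cover has a refinement that is a partition into relatively clopen sets. This gives a locally constant map $w_{n+1}$ with $w_{n+1}(b)\supsetneq w_n(b)$ and $[w_{n+1}(b)]\subseteq(O_n)_b$.

The function $f(b)=\bigcup_n w_n(b)$ is continuous on $Y$ and satisfies $f(b)\in W_b$. Put $H=H_f$.

**Step 2: $H$ cannot be covered.** Suppose $H\subseteq B=\bigcup_nF_n$, where each $F_n$ is closed and Haar-meager with witness $\varphi_n$.

Then $B$ is Haar-meager. We recall the standard argument, since $X$ may be nonseparable. After restricting $\varphi_n$ to a cylinder and subtracting a constant, we may assume $\sup_z\|\varphi_n(z)\|\le2^{-n}$. Define $\varphi((z_n)_n)=\sum_n\varphi_n(z_n)$ on $(2^\omega)^\omega\cong2^\omega$. The closed set $\varphi^{-1}(F_n+x)$ has nowhere dense sections in the $n$-th variable, so its interior is empty. Thus $\varphi^{-1}(B+x)$ is meager for every $x$.

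Lemma 7 now gives $b\in Z_0\setminus Y$ with $W_b$ comeager. This contradicts the definition of $Y$. So no such cover exists. By Lemma 6, $H$ is dense and Haar-1.

**Step 3: complexity.** Let $J$ be the closure of the graph of $f$ in $Z\times2^\omega$. Continuity of $f$ gives
$$(b,z)\in J,\ b\in Y\ \Longrightarrow\ z=f(b).\tag{4}$$
Let $A\subseteq E$ be the set of points having a representation over $J$. Let $A'$ be the set of points having a representation over $J$ with at least one parameter outside $Y$.

In each $D_\tau$, being over $J$ is a closed condition, and having a parameter outside $Y$ is an $F_\sigma$ condition. The representations with $m=0$ contribute only the $\sigma$-compact set $S$. By Lemma 5, both $A$ and $A'$ are $F_\sigma$.

We claim that $L_f=A\setminus A'$. Clearly $L_f\subseteq A$, and (4) gives $A\setminus A'\subseteq L_f$. It remains to show $L_f\cap A'=\emptyset$.

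Suppose $y\in L_f\cap A'$. Subtract a representation of $y$ over the graph of $f$ from one witnessing $y\in A'$. If a parameter $b$ occurs in both, then $b\in Y$, so by (4) both terms are multiples of $\Psi(b,f(b))$. Combine each such pair of terms. We obtain a linear combination with distinct parameters that belongs to $S$. A parameter outside $Y$ has kept its coefficient, which is not in $I$. This contradicts Lemma 4(b).

Therefore $H=T^{-1}(A)\setminus T^{-1}(A')$ is a difference of two $F_\sigma$ sets. ∎

## 6. Proof of Theorem B

We first show that it suffices to check (T1).

**Lemma 8.** *Let $H$ be a dense subgroup of $X$. Let $\mathcal K$ be the class of $\mathbf\Pi^0_\xi$ sets or, if $X$ is separable, the class of analytic sets. If every member of $\mathcal K$ containing $H$ satisfies (T1), then every such member satisfies (T2).*

*Proof.* Let $H\subseteq B\in\mathcal K$, and let $\mu$ be a Radon probability measure. It is concentrated on a closed separable set. Hence $\mu=h_*\nu$ for some Borel map $h$ from $2^\omega$ into that set.

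By Lusin's theorem, for each $j\ge1$ there is a compact set of measure greater than $1-2^{-j}$ on which $h$ is continuous. Cut it into finitely many nonempty compact pieces whose $h$-images have diameter less than $2^{-j}$. Listing all these pieces gives compact sets $P_n\subseteq2^\omega$, $n\in\omega$, with conull union. Each $h|_{P_n}$ is continuous, and $\operatorname{diam}h(P_n)\to0$.

By density, choose $a_n\in H$ with $\sup_{z\in P_n}\|h(z)-a_n\|\to0$. Choose continuous retractions $r_n:2^\omega\to P_n$ [K, 2.8]. Define a continuous map $\varphi:2^\omega\to X$ by
$$\varphi(0^\omega)=0,\qquad\varphi(0^n1z)=h(r_n(z))-a_n .$$

The set $B'=\bigcap_n(B-a_n)$ belongs to $\mathcal K$ and contains $H$. By (T1), $\varphi^{-1}(B'+x)$ is conull for some $x$. Hence, for every $n$ and almost every $z\in P_n$,
$$h(z)-a_n\in B'+x\subseteq B-a_n+x .$$
Thus $h(z)\in B+x$ for almost every $z$, and $\mu(B+x)=1$. ∎

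To prove Theorem B, take $\Gamma=\mathbf\Sigma^0_\xi$. The sets
$$Y_1=\{b\in Z_0:W_b\text{ is nonmeager}\},\qquad Y_2=\{b\in Z_0:\nu(W_b)>0\}$$
are Borel [K, 16.1, 17.25]. A Borel set whose nonempty sections are all nonmeager, or all have positive measure, admits a Borel uniformization [K, 18.6, 18.7]. Apply this over $Y_1$ and over $Y_2\setminus Y_1$. We obtain a Borel function $f$ on $Y=Y_1\cup Y_2$ with $f(b)\in W_b$. Put $H=H_f$.

For $b\in Z_0\setminus Y$, the section $W_b$ is both meager and null. By Lemma 7, every $\mathbf\Pi^0_\xi$ superset of $H$ satisfies (T1). In particular, no closed superset is Haar-meager, so $H$ is dense and Haar-1 by Lemma 6. Lemma 8 gives (T2).

It remains to show that $H$ is Borel. Let $G_\tau\subseteq D_\tau$ be the Borel set of representations over the graph of $f$. Suppose two points of $G_\tau$ have the same image under $\sigma_\tau$. Subtract the two representations and combine terms with equal parameters. Lemma 4(b) shows that they have the same parameters and that corresponding coefficients differ by elements of $I$.

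The ideal $I$ is countable, the $z_i$ are determined by the $b_i$, and $s$ is determined by the image and the other coordinates. Hence $\sigma_\tau|_{G_\tau}$ is countable-to-one. By the Lusin–Novikov theorem [K, 18.10], its image is Borel. Therefore $L_f=S\cup\bigcup_\tau\sigma_\tau(G_\tau)$ is Borel, and so is $H=T^{-1}(L_f)$. ∎

## 7. Proof of Theorem C

Here $E=X$, $T=\mathrm{id}$ and $\Gamma=\mathbf\Pi^1_1$. We use the following standard results of effective descriptive set theory, for recursively presented Polish spaces.

- **(E1)** The relation "$z\in\Delta^1_1(y)$" is $\Pi^1_1$. If $P$ is $\Pi^1_1$, so is the relation $\exists z\in\Delta^1_1(y)\,P(y,z)$ [M, §4D].
- **(E2)** Every $\Pi^1_1$ relation is uniformized by a function with $\Pi^1_1$ graph [M, §4E].
- **(E3)** Every member of a countable $\Sigma^1_1(y)$ set is $\Delta^1_1(y)$ [M, §4F].
- **(E4)** A $\Pi^1_1(y)$ subset of $2^\omega$ that is nonmeager or has positive measure contains a $\Delta^1_1(y)$ point. These are the Thomason–Hinman and Sacks–Tanaka basis theorems; see [K2].

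Fix a real parameter relative to which all the spaces involved are recursively presented and $W$ is $\Pi^1_1$. Choose it so that $S$, $I$, $\Psi$, the module operations and the map $(k,b)\mapsto n_k(b)$ are all $\Delta^1_1$ in it. We suppress this parameter.

By (E1) and (E2), the relation $\{(b,z)\in W:z\in\Delta^1_1(b)\}$ has a uniformizing function $f:Y\to2^\omega$ with $\Pi^1_1$ graph. By (E4), $W_b$ is meager and null for every $b\in Z_0\setminus Y$.

Put $H=H_f=L_f$. Exactly as in Section 6, Lemmas 6–8 show that $H$ is dense and Haar-1, and that all its analytic supersets are almost thick. We must prove that $H$ is coanalytic.

Call a pair $(\lambda_i,b_i)$ in a representation (3) *leading* if $n_k(b_i)=\max_j n_k(b_j)$ for infinitely many $k$. Every representation with $m\ge1$ has a leading pair. Let $\operatorname{Lead}(y)$ be the set of all pairs that are leading in some representation of $y$, over $Z\times2^\omega$. This set is $\Sigma^1_1(y)$.

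**Claim 1.** *The set $\operatorname{Lead}(y)$ is countable.*

We may assume that $y$ has a representation. Fix one, and let $(\lambda,b)$ be leading in a second representation. Apply Lemma 4(a) to their difference. For all large $k$, the unique parameter $c_k$ maximizing $n_k$ across both representations has total coefficient in $I$.

Within each representation, the parameters are distinct and the coefficients lie outside $I$. Hence $c_k$ occurs in both representations. Choose a large $k$ for which $b$ maximizes $n_k$ in the second representation. Then $c_k=b$. So the fixed representation contains a pair $(\lambda',b)$ with $\lambda-\lambda'\in I$. Since $I$ is countable, Claim 1 follows.

**Claim 2.** *If $y=s+\sum_{i=1}^m\lambda_i\Psi(b_i,f(b_i))$ is a representation over the graph of $f$, then all $\lambda_i$, $b_i$ and $f(b_i)$ are $\Delta^1_1(y)$.*

We use induction on $m$, the case $m=0$ being trivial. Reorder the terms so that $(\lambda_1,b_1)$ is leading. By Claim 1 and (E3), this pair is $\Delta^1_1(y)$. Since $f(b_1)\in\Delta^1_1(b_1)$, both $f(b_1)$ and
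$$y'=y-\lambda_1\Psi(b_1,f(b_1))$$
are $\Delta^1_1(y)$. By the induction hypothesis, the remaining data are $\Delta^1_1(y')$, and hence $\Delta^1_1(y)$. This proves Claim 2.

Consequently, $y\in H$ if and only if
$$\exists m\ \ \exists(\lambda_i,b_i,z_i)_{i=1}^m\in\Delta^1_1(y)\ \ \Big[\ \forall i\ (b_i,z_i)\in\operatorname{graph}f\ \text{ and }\ y-\sum_{i=1}^m\lambda_i\Psi(b_i,z_i)\in S\ \Big].$$
By (E1), this condition is $\Pi^1_1$. Thus $H$ is coanalytic. ∎

## 8. Sharpness, and proof of Corollary D

In this section $X$ is Polish.

**The complexity in Theorem A is optimal.** The class dual to the differences of two $F_\sigma$ sets consists of the unions of an $F_\sigma$ set and a $G_\delta$ set. No example lies in this dual class.

To see this, let $H=F\cup G$ be a subgroup, with $F$ of type $F_\sigma$ and $G$ of type $G_\delta$. If $G$ is dense in $H$, then $H$ is comeager in the Polish group $\overline H$, so $H=\overline H$. Otherwise $H\setminus\overline G=F\setminus\overline G$ is nonempty, relatively open in $H$, and $F_\sigma$ in $X$. Countably many of its translates by elements of $H$ cover $H$.

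In either case $H$ is $F_\sigma$. If it is Haar-meager, it is therefore a countable union of closed Haar-meager sets.

**The complexity in Theorem C is optimal.** An analytic Haar-1 subgroup has a Borel Haar-null hull [So] and a Borel Haar-meager hull [DRVV, Proposition 8]. So "coanalytic" cannot be replaced by "analytic".

**Uncountable covers.** The example of [BJ] cannot be covered by fewer than $\operatorname{cov}(\mathcal M)$ closed Haar-meager sets. The same holds for the submodule $H$ of Theorem A.

Take a continuous surjection $h:\omega^\omega\to H$. Let $O$ be the union of all open sets whose images can be covered by countably many closed Haar-meager sets. By the Lindelöf property, $h(O)$ can be so covered. Hence $N=\omega^\omega\setminus O$ is a nonempty Polish space. By maximality of $O$, the preimage of every closed Haar-meager set meets $N$ in a relatively nowhere dense set. Fewer than $\operatorname{cov}(\mathcal M)$ such sets cannot cover $N$.

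**Proof of Corollary D.** The implication (1)⇒(2) is the theorem of [BBJ]. Closed Haar-null sets are Haar-meager (see [BJ, §1]), so (2)⇒(3). A countable union of closed Haar-null sets is a Haar-null $F_\sigma$ set, so (2)⇒(4) with $\xi=3$. Finally, if $X$ is not locally compact, Theorem A refutes (3) and Theorem B refutes (4). ∎
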